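\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\atar}{\textsf{(ATAR)}}

\title{Two-Sided Assortment Optimization with Revenues:\\
The Exact Threshold for Static $(1-1/e)$-Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a matching platform on which customers choose first, suppliers respond, all choices follow Multinomial Logit (MNL) models, and every pair has its own revenue. Ahmadnejadsaein and El Housni gave a polynomial-time static policy that earns a $(\frac12-\epsilon)$ fraction of the optimal adaptive revenue, and a $(1-\frac1e-\epsilon)$ fraction when each supplier generates the same revenue with all customers. We determine how far the second guarantee extends. It holds whenever the revenues of each supplier lie within a factor $\frac{e}{e-2}\approx3.78$ of one another. It also holds for arbitrary revenues whenever the suppliers' positive preference weights are at least $\frac{e-2}{2}\approx0.36$. These constants are best possible for static policies, whatever their running time. No static policy guarantees more than $1-\frac1e$ in this range, and if either threshold is relaxed by any amount, there are instances on which every static policy earns strictly less. For larger revenue ratios $\rho$, we prove a guarantee of $\frac12+\frac{0.15}{\sqrt\rho}-\epsilon$. The analysis combines a cost-sharing identity for MNL revenues with a differential inequality, and yields a sharp correlation-gap bound for a function that is not submodular.
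\end{abstract}

\noindent\textbf{Keywords:} assortment optimization, two-sided platforms, multinomial logit model, correlation gap, adaptivity gap.

\section{Introduction}

On freelancing and accommodation platforms, a transaction takes place only if two agents pick each other. The platform influences the outcome through the assortments it displays. If too many customers are steered to one supplier, most of their requests are wasted. A platform that observes choices one at a time can correct for this as it goes. A platform that fixes all assortments in advance cannot, but it is much simpler to run. How much revenue does this simplicity cost?

When the goal is to maximize the number of matches, static policies retain a $1-\frac1e$ fraction of the adaptive optimum, and this is tight \citep{EHT}. \citet{AE} studied pair-dependent revenues under MNL choice. They obtained $\frac12-\epsilon$ in general, and $1-\frac1e-\epsilon$ when revenues are uniform for each supplier. Their bound for the cases in between falls to $\frac12-\epsilon$ as soon as one supplier has two revenues in ratio $1.27$. In this paper we find the exact revenue ratio, and the exact lower bound on preference weights, up to which static policies keep the factor $1-\frac1e$.

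\subsection{Model}

We use the model \atar\ (Adaptive Two-Sided Assortment with Revenues) of \citet{AE}. There is a set $\C$ of customers and a set $\S$ of suppliers. Customer $i$ gives weight $u_{ij}\ge0$ to supplier $j$, supplier $j$ gives weight $w_{ji}\ge0$ to customer $i$, and a match between them earns $r_{ij}\ge0$.

The platform processes each customer once. If it offers $S\subseteq\S$ to customer $i$, she chooses $j\in S$ with probability $u_{ij}/(1+\sum_{k\in S}u_{ik})$, and nobody with the remaining probability. The customers who chose $j$ form the \emph{backlog} of $j$. Each supplier is then offered a subset $C$ of its backlog, and chooses $i\in C$ with probability $w_{ji}/(1+\sum_{k\in C}w_{jk})$. This creates a match.

An \emph{adaptive} policy may select the next customer and her assortment using all earlier choices. We write $\OPT$ for the largest expected revenue of such a policy. A \emph{static} policy fixes the assortments of all customers, possibly at random, before any choice is observed.

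Call a pair $(i,j)$ \emph{admissible} if $u_{ij}$, $w_{ji}$ and $r_{ij}$ are all positive. Other pairs generate no revenue. Let $r_j^{\min}$ be the smallest revenue of an admissible pair at supplier $j$, and set
\[
w_0=\frac{e-2}{2}\approx0.359,\qquad \rho_0=1+\frac1{w_0}=\frac{e}{e-2}\approx3.784 .
\]
An admissible pair is \emph{light} if $w_{ji}<w_0$, and \emph{heavy} otherwise. The \emph{spread} of an instance is
\[
\rho=\max\bigl\{r_{ij}/r_j^{\min}:(i,j)\text{ is light}\bigr\},
\]
with $\rho=1$ if there is no light pair. The spread puts no upper limit on the revenues of heavy pairs, and never compares revenues of different suppliers.

\medskip\noindent\textbf{Challenges.}
With uniform revenues, the revenue of a supplier is a submodular function of its backlog, and the factor $1-\frac1e$ follows from the correlation gap of such functions. Unequal revenues can destroy submodularity: two customers may improve a backlog together although neither improves it alone. This happens arbitrarily close to the thresholds $w_0$ and $\rho_0$ on either side. A sharp result therefore requires an argument that tolerates complementarities and loses nothing on them.

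\subsection{Main Results}

\noindent\textbf{The Guarantee $1-\frac1e$ for Unequal Revenues.}
Our first result enlarges the class of instances on which the factor $1-\frac1e$ is attained.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$, there is a polynomial-time randomized static algorithm that earns at least $(1-\frac1e-\epsilon)\OPT$ on every instance of \atar\ with spread $\rho\le\rho_0$. In particular, this holds if each supplier satisfies one of the following conditions:
\begin{itemize}
\item[(a)] its positive revenues lie within a factor $\frac{e}{e-2}$ of one another;
\item[(b)] its positive preference weights are all at least $\frac{e-2}{2}$.
\end{itemize}
\end{theorem}

The algorithm is the LP-rounding algorithm of \citet{AE}, and our contribution is its analysis. Condition (b) covers, for example, all of their Upwork-calibrated instances, in which positive weights are at least $e^{-1/2}$.

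\medskip\noindent\textbf{Optimality of the Constants.}
One would like to remove the hypothesis of Theorem~\ref{thm:main}. For static policies this is impossible, and neither threshold can be moved at all.

\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[(i)] For every $w\in(0,w_0)$, there is an instance in which all supplier weights are at least $w$, the revenues of each supplier lie within a factor $1+1/w$, and the best static policy earns strictly less than $(1-\frac1e)\OPT$.
\item[(ii)] For every $\epsilon>0$, there is an instance with unit revenues and no light pair in which every static policy earns at most $(1-\frac1e+\epsilon)\OPT$.
\end{itemize}
\end{theorem}

As $w$ increases to $w_0$, the factor $1+1/w$ decreases to $\rho_0$. Hence the worst-case ratio between the best static revenue and $\OPT$, over instances of spread at most $\rho$, equals $1-\frac1e$ \emph{if and only if} $\rho\le\frac{e}{e-2}$. Likewise, over instances with arbitrary revenues and positive supplier weights at least $w$, it equals $1-\frac1e$ if and only if $w\ge\frac{e-2}{2}$. No complexity assumption is involved.

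\medskip\noindent\textbf{Larger Spreads.}
The same method gives a guarantee for every remaining value of $\rho$.

\begin{theorem}\label{thm:range}
On instances with spread $\rho>\rho_0$, the algorithm of Theorem~\ref{thm:main} earns at least $\bigl(\frac12+\frac{3}{20\sqrt\rho}-\epsilon\bigr)\OPT$.
\end{theorem}

The order $1/\sqrt\rho$ cannot be improved through the correlation gap (Remark~\ref{rem:order}). This bound tends to $\frac12$ as $\rho$ grows, so we do not improve the constant $\frac12$ uniformly over all instances.

\subsection{Related Literature}

\noindent\textbf{Maximizing Matches.}
\citet{Ashlagi} introduced sequential two-sided assortment optimization. \citet{Torrico} obtained a $(1-\frac1e)$-approximation of the best static policy with supplier-dependent revenues, and \citet{AS} studied online arrivals. \citet{EHT} proved that the gap between one-sided adaptive and one-sided static policies is exactly $\frac{e}{e-1}$ for the number of matches. Part (ii) of Theorem~\ref{thm:sharp} is a simple MNL instance of their lower bound, and we include it only for completeness.

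\medskip\noindent\textbf{Maximizing Revenue.}
The closest work is \citet{AE}, whose relaxation and rounding we use. They show that the correlation gap of the optimal MNL revenue function is $2$ in the worst case, using the submodular order property of \citet{Udwani}. \citet{NST} and \citet{EH} obtain the factor $\frac12$ even when suppliers must see their whole backlog. The latter paper does so against the adaptive optimum and allows cardinality constraints.

\medskip\noindent\textbf{Correlation Gaps.}
The use of cross-monotone cost shares to bound correlation gaps is due to \citet{ADSY}. Our differential inequality is modeled on the analysis of the continuous greedy algorithm \citep{CCPV}. The new step is to divide the probability of each customer between these two arguments, in proportions that depend on the set in which she appears.

\medskip\noindent\emph{Outline.}
Section~\ref{sec:prelim} collects properties of MNL revenues. Sections~\ref{sec:main}, \ref{sec:sharp} and~\ref{sec:range} prove Theorems~\ref{thm:main}, \ref{thm:sharp} and~\ref{thm:range}, respectively. Section~\ref{sec:conclusion} lists open questions.

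\section{Preliminaries and Notation}\label{sec:prelim}

Let $\alpha=1-\frac1e$ and $z^+=\max\{z,0\}$. Most of the analysis concerns one supplier, whose index we drop. Its admissible customers, called \emph{items}, have weights $w_i>0$ and revenues $r_i>0$. For a set $C$ of items, let
\[
W(C)=\sum_{i\in C}w_i,\qquad \ell(C)=\frac1{1+W(C)},\qquad R(C)=\ell(C)\sum_{i\in C}w_ir_i,\qquad R^*(C)=\max_{C'\subseteq C}R(C').
\]
Thus $R^*(C)$ is the expected revenue obtained from backlog $C$. It is monotone, and it is attained by a revenue-ordered subset \citep{TvR}. We write $a_i=w_ir_i/(1+w_i)$ for the revenue of item $i$ offered alone. For a vector $x$ of probabilities, let $F(x)=\EE[R^*(B)]$, where $B$ contains each item $i$ independently with probability $x_i$. The function $F$ is multilinear and nondecreasing.

Since $R(C')\ge z$ is equivalent to $\sum_{i\in C'}w_i(r_i-z)\ge z$, the value $R^*(B)$ is the unique solution of
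\begin{equation}\label{eq:fixed}
z=\sum_{i\in B}w_i(r_i-z)^+ .
\end{equation}
This standard identity suggests a way of sharing $R^*(B)$ among the items. For any set $B$ and any item $i$, define
\[
Z_i(B)=R^*(B\cup\{i\}),\qquad \chi_i(B)=w_i\bigl(r_i-Z_i(B)\bigr)^+ .
\]

\begin{lemma}[Cost Shares]\label{lem:shares}
The share $\chi_i(B)$ is nonincreasing in $B$. Moreover,
\begin{itemize}
\item[(i)] $\chi_i(B)\le a_i\le Z_i(B)\le R^*(B)+\chi_i(B)$;
\item[(ii)] $r_i\le Z_i(B)+\chi_i(B)/w_i$;
\item[(iii)] $F(x)=\sum_ix_i\,\EE[\chi_i(B)]$, where $B$ is the independent random set with marginals $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Monotonicity of $R^*$ gives the first assertion. It also gives the first two inequalities of (i), because $\chi_i(\emptyset)=Z_i(\emptyset)=a_i$. By \eqref{eq:fixed}, $\sum_{k\in B}\chi_k(B)=R^*(B)$. Hence, for $i\notin B$,
\[
Z_i(B)=\chi_i(B)+\sum_{k\in B}\chi_k(B\cup\{i\})\le\chi_i(B)+R^*(B).
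\]
For $i\in B$ we have $Z_i(B)=R^*(B)$, so (i) holds in both cases. Part (ii) follows from the definition of $\chi_i$. For (iii), take expectations in $R^*(B)=\sum_{i\in B}\chi_i(B)$ and note that $\chi_i(B)$ does not depend on whether $i\in B$.
\end{proof}

\section{$(1-\frac1e-\epsilon)$-Approximation for Spread at Most $\rho_0$}\label{sec:main}

\noindent\textbf{Road Map.}
Section~\ref{sec:lp} recalls the LP relaxation and its rounding. The rounding replaces a correlated backlog by an independent one with the same marginals. Section~\ref{sec:gap} bounds the resulting loss and is the core of the paper. Section~\ref{sec:alg} completes the proof of Theorem~\ref{thm:main}.

\subsection{LP Relaxation}\label{sec:lp}

Let $R_j$ be the revenue function of supplier $j$, extended to all subsets of $\C$ by the same formula. Consider the linear program
\begin{equation}\label{eq:lp}\tag{LP}
\begin{aligned}
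\max\quad&\sum_{j\in\S}\sum_{C\subseteq\C}R_j(C)\lambda_{j,C}\\
\text{s.t.}\quad&\sum_{C}\lambda_{j,C}=1,\qquad \sum_{C\ni i}\lambda_{j,C}=x_{ij},\qquad
x_{ij}\le u_{ij}\Bigl(1-\sum_{k\in\S}x_{ik}\Bigr)\qquad\forall i\in\C,\ j\in\S,\\
&\lambda,x\ge0,
\end{aligned}
\end{equation}
where the last family of constraints is read as $x_{ij}=0$ when $u_{ij}=0$. We use the following known facts. The second relies on the approximation scheme of \citet{CGS} for MNL assortment optimization with fixed costs.

\begin{lemma}[{\citealp[Sections 3.1 and 3.3]{AE}}]\label{lem:lp}
\begin{itemize}
\item[(i)] The optimal value of \eqref{eq:lp} is at least $\OPT$.
\item[(ii)] For every $\epsilon>0$, a feasible solution with at least $1-\epsilon$ times the optimal value can be computed in polynomial time.
\item[(iii)] Given a feasible solution $(\lambda,x)$, one can compute in polynomial time, for each customer $i$, a distribution over assortments under which she chooses each supplier $j$ with probability $x_{ij}$.
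\end{itemize}
\end{lemma}

\subsection{Correlation Gap below the Threshold}\label{sec:gap}

Fix one supplier and scale its revenues so that $r_i\ge1$ for all items. Let $C$ be a random set of items with an arbitrary distribution, and put
\[
x_i=\Pr[i\in C],\qquad V=\EE[R(C)].
\]

\begin{lemma}[Correlation Gap]\label{lem:gap}
If $r_i\le\rho_0$ for every item with $w_i<w_0$, then $F(x)\ge\alpha V$.
\end{lemma}

The same bound then holds with $\EE[R^*(C)]$ in place of $V$, since replacing each set by an optimal subset only lowers the marginals. So the correlation gap of $R^*$ is at most $\frac e{e-1}$.

\subsubsection{Splitting the Items into Two Layers}

We abbreviate $W=W(C)$ and $\ell=\ell(C)$. For $i\in C$, let $\kappa_i=\ell(1+w_i)\le1$, so that $R(C)=\sum_{i\in C}\kappa_ia_i$. A \emph{split} assigns to every set $C$ and every $i\in C$ a number $p_i=p_i(C)\in[0,\kappa_i]$, with $\sum_{i\in C}p_i\le1$. We think of a fraction $1-p_i$ of the item as present from the start, and of the fraction $p_i$ as arriving gradually. Define
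\[
d(C)=1-\sum_{i\in C}p_i,\qquad y(C)=\sum_{i\in C}(\ell w_i-p_i)^+ .
\]
A bar over a function of $C$ denotes its expectation. Let $P_i=\EE[p_i\mathbf 1_{\{i\in C\}}]$ and $T=\sum_iP_i=1-\bar d$. Let $B_0$ be the independent random set with marginals $x-P$, and let $\sigma_i=\EE[\chi_i(B_0)]\in[0,a_i]$. Finally, set
\[
\Lambda=\EE\sum_{i\in C}(1-p_i)\sigma_i,\qquad \Gamma=\EE\sum_{i\in C}(\kappa_i-p_i)\sigma_i,\qquad c(T)=\frac{1-e^{-T}}{T},
\]
with $c(0)=1$. Since $T\le1$, we have $c(T)\ge\alpha$.

\begin{lemma}[Two-Layer Bound]\label{lem:layers}
For every split, $F(x)\ge\Lambda$ and
\[
F(x)\ \ge\ e^{-T}\Lambda+c(T)\bigl(V-\Gamma-\bar y\Lambda\bigr).
\]
\end{lemma}

\begin{proof}
Let $g(\tau)=F(x-P+\tau P)$ for $\tau\in[0,1]$. Then $g(1)=F(x)$, and $g(0)=\Lambda$ by Lemma~\ref{lem:shares}(iii). The first bound follows from monotonicity.

For the second, we show that for all $i\in C$ and all sets $A\subseteq B$,
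\begin{equation}\label{eq:item}
\ell w_ir_i\ \le\ p_iZ_i(B)+(\kappa_i-p_i)\chi_i(A)+(\ell w_i-p_i)^+R^*(A).
\end{equation}
Suppose first that $p_i\ge\ell w_i$. Lemma~\ref{lem:shares}(ii) gives $\ell w_ir_i\le\ell w_iZ_i(B)+\ell\chi_i(B)$. Write $\ell=(p_i-\ell w_i)+(\kappa_i-p_i)$, and bound $\chi_i(B)$ by $Z_i(B)$ in the first part and by $\chi_i(A)$ in the second. If instead $p_i<\ell w_i$, Lemma~\ref{lem:shares} gives
\[
r_i\le Z_i(B)+\chi_i(A)/w_i\qquad\text{and}\qquad r_i\le R^*(A)+\chi_i(A)+\chi_i(A)/w_i .
\]
Adding these with multipliers $p_i$ and $\ell w_i-p_i$ proves \eqref{eq:item}.

Let $B_\tau$ be the independent random set with marginals $x-P+\tau P$. Couple it with $B_0$ so that $B_0\subseteq B_\tau$, independently of $C$. Sum \eqref{eq:item} over $i\in C$ with $A=B_0$ and $B=B_\tau$, and take expectations:
\[
V\le\sum_iP_i\,\EE[Z_i(B_\tau)]+\Gamma+\bar y\Lambda .
\]
By multilinearity and monotonicity,
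\[
g'(\tau)=\sum_iP_i\,\EE\bigl[Z_i(B_\tau)-R^*(B_\tau\setminus\{i\})\bigr]\ge\sum_iP_i\,\EE[Z_i(B_\tau)]-Tg(\tau).
\]
Hence $g'(\tau)+Tg(\tau)\ge V-\Gamma-\bar y\Lambda$. Multiplying by $e^{T\tau}$ and integrating over $[0,1]$ gives the result.
\end{proof}

It remains to compare $\Gamma$ with $\Lambda$. Fix a parameter $s\ge1$, and for $i\in C$ let
\[
q_i=sw_i,\qquad Q=\sum_{k\in C}q_k,\qquad b_i=(1-Q+q_i)^+,\qquad p_i^*=\ell(w_i+b_i)\le\kappa_i .
\]
All our splits will satisfy $p_i\le p_i^*$. For such a split, define the \emph{deficit} of $C$ as
\[
D(C)=\sum_{i\in C}(p_i^*-p_i)\,a_i .
\]

\begin{lemma}[Deficit Bound]\label{lem:deficit}
For every $k\ge\frac{s}{1+s}$, we have $\Gamma-k\Lambda\le(1-k)^+\bar D$.
\end{lemma}

\begin{proof}
Since $\Gamma\le\Lambda$, we may assume $k\le1$. From $1-\kappa_i=\ell(W-w_i)$ we get $\kappa_i-s(1-\kappa_i)=\ell(w_i+1-Q+q_i)\le p_i^*$. Therefore
\[
(\kappa_i-p_i)-\frac{s}{1+s}(1-p_i)=\frac{\kappa_i-s(1-\kappa_i)-p_i}{1+s}\le\frac{p_i^*-p_i}{1+s}.
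\]
Because $1-p_i\ge p_i^*-p_i$, it follows that $(\kappa_i-p_i)-k(1-p_i)\le(1-k)(p_i^*-p_i)$. Multiply by $\sigma_i\in[0,a_i]$, sum over $i\in C$, and take expectations.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:gap}}

Take $s=1/(e-2)$. Then $\rho_0=1+2s$, $\frac{s}{1+s}=\frac1{e-1}$, and an item is light exactly when $q_i<\frac12$. Define
\[
u(C)=\bigl(1-R(C)\bigr)^+,\qquad m(T)=\frac{T}{e^T-1},\qquad\beta=\frac1{(e-1)^2},
\]
with $m(0)=1$. Note that $m\le1$, $e^{-T}/c(T)=m(T)$ and $1/c(T)=T+m(T)$. We use two claims, which are proved at the end of this subsection.

\begin{claim}\label{cl:split}
There is a split with $p_i\le p_i^*$ such that, for every set $C$,
\[
u(C)\le d(C),\qquad D(C)\le d(C)-u(C)^2,\qquad y(C)\le\frac{d(C)-u(C)}{\rho_0}.
\]
\end{claim}

\begin{claim}\label{cl:scalar}
Let $0\le u\le d\le1$ and $m=m(1-d)$. Then $m\ge\frac1{e-1}+\beta d$, and
\[
\bigl(1-\alpha(1-d+m)\bigr)(1-u)\ \ge\ \Bigl(1-m+\frac{d-u}{\rho_0}\Bigr)(d-u^2).
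\]
\end{claim}

Use the split of Claim~\ref{cl:split} and write $m=m(T)$. Taking expectations, and using $\EE[u(C)^2]\ge\bar u^2$, we obtain
\[
0\le\bar u\le\bar d\le1,\qquad V\ge1-\bar u,\qquad\bar D\le\bar d-\bar u^2,\qquad\bar y\le(\bar d-\bar u)/\rho_0 .
\]
Since $1/\rho_0<\beta$, Claim~\ref{cl:scalar} shows that $k=m-\bar y$ lies in $[\frac1{e-1},1]$. Lemmas~\ref{lem:layers} and~\ref{lem:deficit} give
\[
\frac{F(x)}{c(T)}\ \ge\ V-(\Gamma-k\Lambda)\ \ge\ V-\Bigl(1-m+\frac{\bar d-\bar u}{\rho_0}\Bigr)(\bar d-\bar u^2).
\]
By Claim~\ref{cl:scalar}, the subtracted term is at most $(1-\alpha/c(T))(1-\bar u)$. This is at most $(1-\alpha/c(T))V$, because $c(T)\ge\alpha$. Thus $F(x)\ge\alpha V$, which proves the lemma. \qed

\begin{proof}[Proof of Claim~\ref{cl:split}]
Fix $C$ and drop it from the notation. We repeatedly use $1=\ell+\sum_{i\in C}\ell w_i$.

\smallskip\emph{Case 0: $R(C)\le1$.}
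Set $p_i=\ell w_i$ for all $i$, so that $d=\ell$ and $y=0$. Since all revenues are at least $1$, we have $R(C)\ge1-\ell$, that is, $u\le d$. Next,
\[
\kappa_i=\Bigl(1+\frac{W-w_i}{1+w_i}\Bigr)^{-1}\ge1-(W-w_i)\ge1-Q+q_i,
\]
so $b_i\le\kappa_i$. Hence $D=\ell\sum_ib_ia_i\le\ell R(C)=d(1-u)\le d-u^2$.

\smallskip
In the remaining cases $R(C)>1$, so $u=0$. We must ensure that $D\le d$ and $\rho_0y\le d$, which also gives $d\ge0$. We always set $p_i=p_i^*$ for heavy items, so they contribute to neither $D$ nor $y$. For a light item, $a_i\le A_i:=\rho_0w_i/(1+w_i)$, and
\begin{equation}\label{eq:A}
1-A_i=\frac{1-2q_i}{1+w_i}>0,\qquad A_i\le\rho_0w_i=e\,q_i .
\end{equation}
Let $W_L$ be the total weight of the light items of $C$, and let $Q_L=sW_L$.

\smallskip\emph{Case 1: there are at least two heavy items, or there is exactly one and $Q_L>1$.}
Set $p_i=\ell w_i$ for light items. Each of them has $Q-q_i\ge1$, so $b_i=0$ and $D=y=0$. If there are exactly two heavy items, each has $b_i\le\frac12$. Otherwise all heavy items have $b_i=0$. So $d=\ell(1-\sum_ib_i)\ge0$.

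\smallskip\emph{Case 2: there is exactly one heavy item and $Q_L\le1$.}
Set $p_i=\ell w_i/2$ for light items. The heavy item has $b_i=1-Q_L$. Hence $y=\ell W_L/2$ and
\[
d=\ell\,(Q_L+W_L/2)=\rho_0\ell W_L/2=\rho_0y .
\]
A light item has $b_i\le\frac12$, so $p_i^*-p_i\le\ell(1+w_i)/2$ and $(p_i^*-p_i)A_i\le\rho_0\ell w_i/2$. Summing gives $D\le d$.

\smallskip\emph{Case 3: all items are light and $Q>1$.}
Set $p_i=\ell w_i$, so that $d=\ell$ and $y=0$. Since $2q_i<1$, we have $b_i=(q_i-(Q-1))^+\le q_i(3-2Q)^+$. Using $a_i\le1$, we get $D\le\ell\,Q(3-2Q)^+\le\ell$.

\smallskip\emph{Case 4: all items are light and $Q\le1$.}
Set $p_i=\ell w_i/2$. Then $d=\ell(1+W/2)$ and $\rho_0y=\ell(Q+W/2)\le d$. Also $p_i^*-p_i=\ell\bigl[\frac{1+w_i}2+(\frac12-Q+q_i)\bigr]$, so
\[
D\le\sum_i(p_i^*-p_i)A_i=\ell\Bigl[Q+\frac W2+\sum_i\bigl(\tfrac12-Q+q_i\bigr)A_i\Bigr].
\]
It therefore suffices to prove that
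\begin{equation}\label{eq:case4}
\sum_i\bigl(\tfrac12-Q+q_i\bigr)A_i\le1-Q .
\end{equation}
Let item $1$ have the largest weight, and let $Q'=Q-q_1$. If $Q'\ge\frac12$, no term on the left is positive. Otherwise put $\eta=\frac12-q_1$ and $\xi=\frac12-Q'$. Both lie in $(0,\frac12]$, and $\eta+\xi=1-Q$. By \eqref{eq:A} and $w_1\le1$, the term of item $1$ is $\xi A_1\le\xi(1-\eta)$. For $i\ne1$,
\[
\tfrac12-Q+q_i=\eta-(Q'-q_i)\le\eta\bigl(1-2(Q'-q_i)\bigr)=\eta(2\xi+2q_i).
\]
Using $A_i\le eq_i$ and $A_i\le1$, these terms sum to at most
\[
\eta\,(2\xi eQ'+2Q')=\eta\bigl(1+2\xi(eQ'-1)\bigr)\le\eta(1+\xi),
\]
where we used $2(eQ'-1)\le e-2<1$. The total is at most $\xi(1-\eta)+\eta(1+\xi)=1-Q$, which is \eqref{eq:case4}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:scalar}]
The partial fraction expansion of the hyperbolic cotangent gives
\[
m(T)=1-\frac T2+\sum_{n\ge1}\frac{2T^2}{T^2+4\pi^2n^2}.
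\]
On $[0,1]$, the $n$-th summand has second derivative in $[0,1/(\pi n)^2]$, so $0\le m''\le\frac16$. Since $m(1)=\frac1{e-1}$ and $m'(1)=-\beta$, Taylor's theorem yields
\[
m=\frac1{e-1}+\beta d+\zeta d^2\qquad\text{for some }\zeta\in[0,\tfrac1{12}].
\]
This proves the first assertion. For the second, we may assume $d>0$. Define
\[
k_0=\frac{e-2}{e-1}=\alpha(1-\beta)\approx0.4180,\qquad b=\frac1{\rho_0}\approx0.2642,\qquad a=\beta-b-\frac{\alpha}{12}\approx0.0218,
\]
where $\beta\approx0.3387$. Let $J=(\beta-b)d+bu$, and note that $J\ge\beta u$. Then
\[
1-\alpha(1-d+m)\ge k_0d-\frac{\alpha d^2}{12},\qquad 1-m+\frac{d-u}{\rho_0}\le k_0-J .
\]
Since $d-u^2=d(1-u)+u(d-u)$, the left side of the desired inequality minus its right side is at least
\[
d(1-u)\Bigl(J-\frac{\alpha d}{12}\Bigr)-u(d-u)(k_0-J)\ \ge\ d^2\Bigl[(1-u)(a+bt)-t(1-t)(k_0-\beta u)\Bigr],
\]
where $t=u/d\in[0,1]$. For fixed $t$, the bracket is affine in $u$, and $0\le u\le t$. Its values at $u=0$ and $u=t$ are
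\[
k_0t^2-(k_0-b)t+a\qquad\text{and}\qquad(1-t)\bigl(\beta t^2-(k_0-b)t+a\bigr).
\]
Both are nonnegative, because $k_0>\beta$ and $(k_0-b)^2<0.024<0.029<4\beta a$.
\end{proof}

\subsection{The Approximation Algorithm}\label{sec:alg}

\begin{algorithm}[h]
\caption{Static LP rounding \citep{AE}}\label{alg}
\begin{algorithmic}[1]
\State Find a feasible solution $(\lambda,x)$ of \eqref{eq:lp} with at least $1-\epsilon$ times the optimal value.
\State Independently for each customer, draw an assortment from the distribution of Lemma~\ref{lem:lp}(iii) and offer it.
\State Offer each supplier a revenue-maximizing subset of its backlog.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg} is static and runs in polynomial time by Lemma~\ref{lem:lp}. The backlog of supplier $j$ contains each customer $i$ independently with probability $x_{ij}$.

Draw $C$ from the distribution $\lambda_{j,\cdot}$ and delete the customers that are not admissible for $j$. This does not decrease $R_j(C)$: customers with $u_{ij}=0$ never appear, and those with $w_{ji}r_{ij}=0$ add nothing to the numerator. After dividing revenues by $r_j^{\min}$, the hypothesis of Lemma~\ref{lem:gap} holds. So supplier $j$ yields at least $\alpha\sum_CR_j(C)\lambda_{j,C}$ in expectation. Summing over $j$ and using Lemma~\ref{lem:lp}(i), the total is at least $\alpha(1-\epsilon)\OPT$.
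\end{proof}

\begin{remark}
The existence of such a static policy does not depend on the customers following MNL models. For arbitrary customer choice models, draw each customer's assortment independently from its marginal distribution under an optimal adaptive policy. This preserves the marginals of every backlog, so Lemma~\ref{lem:gap} gives expected revenue at least $\alpha\OPT$ whenever every supplier satisfies its hypothesis.
\end{remark}

\section{Static Policies beyond the Threshold}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. We start from markets in which a static policy loses a factor $1-\frac1e$ to congestion. We then give some suppliers two complementary customers, each of whom is unlikely to choose them. An adaptive policy spends the second customer on the supplier only after the first has chosen it. A static policy cannot imitate this.

\subsection{The Instance}

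Fix $w\in(0,w_0)$ and let $\gamma=1/(1+2w)$. The condition $w<w_0$ is equivalent to $(e-1)\gamma>1$. Let $p,q\in(0,1)$ be constants to be chosen later, and define
\[
L=\ln\frac1{1-q},\qquad \theta=(1-p)e^{-(1-p)},\qquad \theta'=\theta L+pq\gamma,\qquad \nu_0=\frac1{1-p},\qquad v=\theta'e^{\nu_0}.
\]
For a large integer $N$, let $K=\lfloor(1-p)N\rfloor$ and $\eta=N^{-1/2}$. There are $N$ \emph{main} suppliers and $K$ \emph{auxiliary} suppliers. The customers are as follows.
\begin{itemize}
\item Each main supplier has a \emph{scout}, who gives it weight $p/(1-p)$.
\item Each main supplier has a \emph{follower}, who gives it weight $q/(1-q)$ and gives weight $\eta$ to every auxiliary supplier.
\item There are $K$ \emph{floaters}, who give weight $\eta$ to every main supplier.
\end{itemize}
All other customer weights are zero. A main supplier gives weight $w$ to its own scout and follower, and these two pairs have revenue $1+1/w$. Every other pair has supplier weight $N$. Its revenue is $1$ at a main supplier and $v$ at an auxiliary supplier. The weights and revenue ratios are thus as required in Theorem~\ref{thm:sharp}(i).

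If the backlog of a main supplier contains both its scout and its follower, it is worth $2(1+w)/(1+2w)=1+\gamma$. Any other nonempty backlog is worth between $\frac N{N+1}$ and $1$. A nonempty backlog of an auxiliary supplier is worth between $\frac N{N+1}v$ and $v$. All asymptotic notation in $N$ below is for fixed $w$, $p$ and $q$.

\subsection{Proof of Theorem~\ref{thm:sharp}}

\noindent\textbf{The adaptive revenue.}
First offer each scout her supplier. She chooses it with probability $p$. Let $U$ be the number of scouts who decline, so that $\EE|U-K|=O(\sqrt N)$. For each scout who accepts, offer the corresponding follower her main supplier alone. She chooses it with probability $q$.

Next, process the floaters one by one, offering each all main suppliers whose backlog is still empty. Process the remaining $U$ followers in the same way with the auxiliary suppliers. A customer who is offered at least $N^{3/4}$ of these suppliers declines with probability at most $N^{-1/4}$. Each of the two groups therefore fills $\EE[\min\{U,K\}]-O(N^{3/4})$ empty backlogs in expectation. Hence
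\begin{equation}\label{eq:adaptive}
\OPT\ge N\cdot H-o(N),\qquad\text{where}\quad H=1+pq\gamma+(1-p)v .
\end{equation}

\noindent\textbf{The static revenue.}
A randomized static policy is a mixture of deterministic ones, so fix an assortment for every customer. The customers then choose independently. By monotonicity we may assume that every scout is offered her supplier.

Write the probability that the follower of main supplier $k$ chooses $k$ as $qt_k$, with $t_k\in[0,1]$. If $t_k>0$, she chooses nobody with probability $(1-q)t_k$. In all cases, she chooses an auxiliary supplier with probability at most $1-t_k$.

Let $e^{-\mu_k}$ be the probability that no floater chooses main supplier $k$. Let $e^{-\nu_j}$ be the probability that no follower chooses auxiliary supplier $j$. The individual choice probabilities involved are at most $\eta$, and $-\ln(1-z)\le z/(1-\eta)$ for $z\in[0,\eta]$. Thus
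\begin{equation}\label{eq:budgets}
\sum_k\mu_k\le(1-p)N+o(N),\qquad\sum_kt_k+\sum_j\nu_j\le N+o(N).
\end{equation}
The expected revenue of main supplier $k$ is at most
\begin{equation}\label{eq:mainsupplier}
1-(1-p)(1-qt_k)e^{-\mu_k}+pq\gamma t_k\ \le\ 1-\theta+\theta\bigl(\mu_k-(1-p)\bigr)+\theta't_k .
\end{equation}
To check this inequality, note that both sides are affine in $t_k$. At $t_k=0$ it is the tangent bound for the concave function $\mu\mapsto1-(1-p)e^{-\mu}$ at the point $1-p$. At $t_k=1$ it is the same bound evaluated at $\mu_k+L$. Similarly, the expected revenue of auxiliary supplier $j$ is at most
\begin{equation}\label{eq:auxsupplier}
v(1-e^{-\nu_j})\le v(1-e^{-\nu_0})+\theta'(\nu_j-\nu_0).
\end{equation}
Sum \eqref{eq:mainsupplier} and \eqref{eq:auxsupplier} over all suppliers, and use \eqref{eq:budgets} together with $K\nu_0=N-O(1)$. Every static policy earns at most
\begin{equation}\label{eq:static}
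N\cdot G+o(N),\qquad\text{where}\quad G=1-\theta+(1-p)v(1-e^{-\nu_0}).
\end{equation}

\noindent\textbf{Choice of the parameters.}
We have
\[
G-\alpha H=\Bigl(\frac1e-\theta\Bigr)+(1-p)v\Bigl(\frac1e-e^{-\nu_0}\Bigr)-\alpha pq\gamma .
\]
Fix $q$ and let $p\to0$. Then $\theta=\frac1e+O(p^2)$, $v=L+O(p)$ and $e^{-\nu_0}=\frac{1-p}e+O(p^2)$. Therefore
\[
G-\alpha H=\frac pe\bigl(L-(e-1)\gamma q\bigr)+O(p^2).
\]
Since $L/q\to1$ as $q\to0$ and $(e-1)\gamma>1$, we can choose $q$ with $L<(e-1)\gamma q$. We then choose $p$ small enough that $G<\alpha H$. For large $N$, \eqref{eq:adaptive} and \eqref{eq:static} prove part (i).

For part (ii), keep only $N$ main suppliers and $N$ floaters, with unit revenues and supplier weights $N$. The adaptive policy above earns $N-o(N)$. For a static policy, $\sum_k\mu_k\le N/(1-\eta)$, so by concavity its revenue is at most $\sum_k(1-e^{-\mu_k})\le\alpha N+o(N)$. \qed

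\medskip
The loss exhibited in part (i) is small. For instance, $w=0.01$, $p=0.05$ and $q=0.3$ give $G/H\approx0.6312$, against $\alpha\approx0.6321$. The construction locates the threshold, and we do not claim that it is the worst case beyond it.

\section{A Guarantee for Larger Spreads}\label{sec:range}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
We keep the notation of Section~\ref{sec:gap}, now with $r_i\le\rho$ for light items. As in the proof of Theorem~\ref{thm:main}, it suffices to show that $F(x)\ge(\frac12+\frac3{20\sqrt\rho})V$. Put
\[
t=\frac1{4\sqrt\rho}<0.129,\qquad\omega=\frac12+t<\alpha,\qquad s=\frac{1-\omega}{2\omega-1},\qquad h=\frac{9\rho}{16s}=\frac9{64\,t(1-2t)}.
\]
Then $s\ge1/(e-2)$ and $h\ge1$. Call an item \emph{small} if $q_i=sw_i<\frac12$, and \emph{large} otherwise. A small item is light, so it has $a_i\le\rho q_i/s$.

\smallskip\emph{The split.}
If $R(C)\le1$, set $p_i=\ell w_i$ for all items. The computation in Case 0 of Claim~\ref{cl:split} gives $u\le d$ and $D\le d$. If $R(C)>1$, set $p_i=p_i^*$ for large items and $p_i=\ell w_i$ for small ones. Let $Q_S$ be the sum of $q_i$ over the small items of $C$. There are three possibilities.
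\begin{itemize}
\item There are at least two large items, or there is exactly one and $Q_S>1$. As in Case 1 of Claim~\ref{cl:split}, $D=0\le d$.
\item There is exactly one large item and $Q_S\le1$. Then $d=\ell Q_S$, and $b_i\le\frac12$ for small items. So $D\le\rho d/(2s)\le hd$.
\item All items are small. Then $d=\ell$ and $b_i\le(\frac32-Q)^+$. So $D\le\ell(\rho/s)\,Q(\frac32-Q)^+\le hd$.
\end{itemize}
In every case $y=0$, $u\le d$ and $D\le hd$. Consequently $\bar D\le h(1-T)$ and $V\ge1-\bar u\ge T$.

\smallskip\emph{The bound.}
Since $e^{-T}=1-Tc(T)$, the two bounds of Lemma~\ref{lem:layers} read $F(x)\ge\Lambda$ and $F(x)\ge\Lambda+c(T)(V-\Gamma-T\Lambda)$. As $\omega\le c(T)$, a convex combination of them gives
\[
F(x)\ge\Lambda+\omega(V-\Gamma-T\Lambda)=\omega V-\omega(\Gamma-k\Lambda),\qquad k=\frac1\omega-T\ge\frac{1-\omega}\omega=\frac s{1+s}.
\]
By Lemma~\ref{lem:deficit}, $F(x)\ge\omega V-h\,(\omega T-1+\omega)^+(1-T)$. If the last term is nonzero, then $T>0$, and $V\ge T$ shows that it is at most
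\[
hV\Bigl(1-\omega T-\frac{1-\omega}T\Bigr)\le hV\bigl(1-\sqrt{1-4t^2}\bigr)\le2.04\,ht^2V\le0.4\,tV .
\]
The first step is the AM--GM inequality, and the other two use $t<0.129$. Hence $F(x)\ge(\frac12+0.6\,t)V$, as required.
\end{proof}

\begin{remark}[The order $1/\sqrt\rho$]\label{rem:order}
The following example is a bounded-revenue variant of the one with which \citet{AE} show that the correlation gap can approach $2$. Take $n$ items with revenue $\rho$ and total weight $1/(\sqrt\rho-1)$, divided equally. Add one item with revenue $1$ and weight $n$. Let $C$ consist of the first $n$ items with probability $1/(1+\sqrt\rho)$, and of the last item otherwise. As $n\to\infty$, $V$ tends to $2\sqrt\rho/(1+\sqrt\rho)$.

Under independent sampling, the total weight of the first group tends in probability to $1/(\rho-1)$, so its revenue tends to $1$. The last item cannot raise the revenue above $1$, and so $F(x)\to1$. Thus $F(x)/V$ tends to $\frac12+\frac1{2\sqrt\rho}$.
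\end{remark}

\section{Conclusion}\label{sec:conclusion}

In two-sided MNL markets, static policies guarantee a $1-\frac1e$ fraction of the optimal adaptive revenue exactly up to revenue ratio $\frac e{e-2}$. For arbitrary revenues, they do so exactly down to supplier weight $\frac{e-2}2$. Within this range, LP rounding attains the best guarantee available to static policies, up to $\epsilon$.

We have not determined the best static guarantee beyond the threshold, which we only show to be strictly smaller than $1-\frac1e$. Theorem~\ref{thm:sharp} also does not apply to adaptive algorithms. Whether a polynomial-time adaptive algorithm can earn $(1-\frac1e)\OPT$ on all instances remains open.

\end{document}
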